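\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}

\begin{document}
\title{Absence of eigenvalues for Sturmian potentials:\\
a proof with two periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that discrete Schr\"odinger
operators with Sturmian potentials have no eigenvalues, for every
coupling constant, irrational rotation number and phase. It uses no
continued fractions, no hierarchical partitions and no trace map.
\end{abstract}

\section{Introduction}
The Sturmian Schr\"odinger operators act in $\ell^2(\ZZ)$ by
\begin{equation}\label{op}
(H_{\lambda,\alpha,\theta}u)(j)=u(j+1)+u(j-1)+\lambda v_{\alpha,\theta}(j)u(j),
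\end{equation}
with potential
\begin{equation}\label{pot}
v_{\alpha,\theta}(j)=\chi_{[1-\alpha,1)}(j\alpha+\theta \bmod 1).
\end{equation}
Here $\lambda\in\RR\setminus\{0\}$, $\alpha\in(0,1)$ is irrational and
$\theta\in[0,1)$. We ask whether the equation
\begin{equation}\label{eve}
H_{\lambda,\alpha,\theta}u=Eu,\qquad E\in\RR,
\end{equation}
can have a nonzero square-summable solution.

Eigenvalues were first excluded for generic phases \cite{su,bist,hks} and
for almost all phases \cite{dp,ka}. Damanik and Lenz \cite{dl1} excluded
them for all $\lambda$ and all $\theta$ when the continued fraction
coefficients of $\alpha$ satisfy $\limsup a_n\neq2$. Damanik, Killip and
Lenz \cite{dkl} then removed this condition. Both proofs partition the
potential, at every scale, into the standard words of $\alpha$. They find
squares near the origin by a case analysis of these partitions, and they
apply the two-block form of Gordon's argument \cite{go,su}. This last step
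needs the theorem of Bellissard, Iochum, Scoppola and Testard \cite{bist}
that the traces belonging to the standard words are bounded on the
spectrum, which comes from a study of the trace map and of periodic
approximants. The later treatments known to us, such as \cite{da,dl4,fi},
also combine squares with such a trace bound. The three-block argument of
\cite{dp} needs no trace bound, but it cannot cover a whole hull; see the
discussion in \cite{hp}.

We give a direct proof of the result of \cite{dl1}, in the unrestricted
form of \cite{dkl}.

\begin{theorem}\label{main}
For all $\lambda,\alpha,\theta$ as above, no nonzero solution of
\eqref{eve} tends to zero at both $+\infty$ and $-\infty$. In particular,
$H_{\lambda,\alpha,\theta}$ has no eigenvalues.
\end{theorem}

\noindent{\it Remarks.}
\begin{enumerate}
\item The idea is to read the traces off the hypothetical eigenfunction.
Fix a site where it does not vanish. A long square \emph{starting} there
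must have a large trace, and a long square \emph{centered} there must have
a trace close to zero. One elementary construction gives a square of each
kind, and their transfer matrices have a commutator of bounded determinant.
For real unimodular matrices these three facts are incompatible.
\item The tools are classical and are credited where they appear. What is
new, as far as we know, is their combination, which makes the trace bound
of \cite{bist} unnecessary. Apart from the algebra of $2\times2$ matrices,
we take for granted only that the half-orbits of an irrational rotation
are dense.
\item We use decay at both ends. The method of \cite{dl1,dkl} also gives
lower bounds on solutions on a half-line, and we do not recover those.
\end{enumerate}

By \cite{bist}, the spectrum of every operator \eqref{op} has Lebesgue
measure zero. This fact is not used in the proof of Theorem~\ref{main},
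but together they give the known description of the spectral type.

\begin{coro}
Every operator \eqref{op} has purely singular continuous spectrum.
\end{coro}

Section 2 contains two facts about transfer matrices, Section 3 constructs
the two periods, and Section 4 proves Theorem~\ref{main}. We fix
$\lambda,\alpha,\theta$ and $E$, and write $v=v_{\alpha,\theta}$.

\section{Basic properties of transfer matrices}
For a word $w=w_1\ldots w_k$ over $\{0,1\}$, let
\[
M(w)=\begin{pmatrix}E-\lambda w_k&-1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}E-\lambda w_1&-1\\1&0\end{pmatrix}\in SL(2,\RR),
\qquad t_w=\tr M(w).
\]
If $u$ solves \eqref{eve} and $U(j)=(u(j),u(j-1))^T$, then
$M(v(j)\ldots v(j+k-1))$ maps $U(j)$ to $U(j+k)$. We say that $v$ has
{\it period $k$ on} an interval $J\subset\ZZ$ if $v(j)=v(j+k)$ whenever
$j$ and $j+k$ lie in $J$.

The first lemma is the identity behind all Gordon-type arguments
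\cite{go,dp,su}.

\begin{lemma}\label{gordon}
Suppose $v$ has period $k$ on $J$, and let $w$ be the word formed by $v$
on some $k$ consecutive sites of $J$. If
$\{j-k+1,\ldots,j+k-1\}\subset J$, then every solution of \eqref{eve}
satisfies
\[
u(j+k)+u(j-k)=t_w\,u(j).
\]
\end{lemma}
{\it Proof.} The values $u(j-k),\ldots,u(j+k)$ are determined by $U(j)$
and by the potential on $\{j-k+1,\ldots,j+k-1\}$. We may therefore replace
$v$ by the $k$-periodic extension of $v|_J$. Then
$U(j\pm k)=N^{\pm1}U(j)$, where $N$ is the matrix of a cyclic permutation
of $w$. By the Cayley--Hamilton theorem, $N+N^{-1}=(\tr N)I=t_wI$.
\hfill$\Box$

\medskip
The second lemma is a weakened form of the Fricke--Vogt identity; compare
\cite{su,bist} and \cite[Section 3.3]{bbbrt}.

\begin{lemma}\label{fricke}
Let $P,Q$ be nonempty words such that $PQ$ and $QP$ agree except possibly
in their last two letters. Then
\[
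(4-t_P^2)(4-t_Q^2)\ge-4\lambda^2.
\]
\end{lemma}
{\it Proof.} Put $A=M(P)$ and $B=M(Q)$. The words $PQ$ and $QP$ contain
equally many ones, so either they are equal or they are $Z01$ and $Z10$,
in some order, for some word $Z$. Hence $AB-BA$ is either zero or
\[
\pm\bigl(M(01)-M(10)\bigr)M(Z)
=\pm\begin{pmatrix}0&\lambda\\ \lambda&0\end{pmatrix}M(Z).
\]
In both cases $\det(AB-BA)\ge-\lambda^2$.

For a real $2\times2$ matrix $X$ with adjugate $\adj X$, put
$X^\circ=X-\adj X=2X-(\tr X)I$. Then
\[
\adj X^\circ=-X^\circ,\qquad \det X^\circ=4\det X-(\tr X)^2.
\]
Let $C=A^\circ B^\circ$. Taking adjugates reverses products, so
$\adj C=B^\circ A^\circ$ and $C^\circ=4(AB-BA)$. Therefore
\[
-16\lambda^2\le\det C^\circ\le4\det C=4(4-t_P^2)(4-t_Q^2),
\]
as claimed.\hfill$\Box$

\section{The two-period lemma}
Let $x_j\in[0,1)$ be the fractional part of $j\alpha+\theta$. Then
\eqref{pot} reads
\begin{equation}\label{diff}
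v(j)=\alpha+x_j-x_{j+1}.
\end{equation}
The next lemma is all that we need to know about $v$.

\begin{lemma}\label{two}
Let $n\in\ZZ$ be such that $x_j\ne0$ for all $j>n$. For every integer
$K\ge2$ there are integers $p,q\ge K$ and $l$, with $l\le n<l+p$, such
that the following holds with $r=l+p+q$.
\begin{itemize}
\item[(i)] $v(j-p)=v(j)=v(j+q)$ for $l+1\le j\le r-2$.
\item[(ii)] If $P=v(l+1)\ldots v(l+p)$ and $Q=v(l+1)\ldots v(l+q)$, then
$PQ$ and $QP$ agree except possibly in their last two letters.
\end{itemize}
\end{lemma}
{\it Proof.} Put $\varepsilon=\min_{1\le k<K}\dist(k\alpha,\ZZ)>0$. Let
$m$ be the first index after $n$ with $x_m<\varepsilon$. Let $l<m$ and
$r>m$ be the indices nearest to $m$ with $x_l<x_m$ and $x_r<x_m$. These
indices exist because both half-orbits are dense and $x_m>0$. The choice
of $m$ forces $l\le n<m$. Set
\[
p=m-l,\qquad q=r-m,\qquad \delta=x_m-x_l,\qquad \delta'=x_m-x_r.
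\]
Modulo $1$ we have $p\alpha\equiv\delta$ and $q\alpha\equiv-\delta'$. As
$0<\delta,\delta'\le x_m<\varepsilon$, this gives $p,q\ge K$.

(i) For $l<j<r$ we have $x_j\ge x_m$, so $x_j-\delta$ and $x_j-\delta'$
lie in $[0,1)$. Thus
\[
x_{j-p}=x_j-\delta,\qquad x_{j+q}=x_j-\delta'\qquad(l<j<r).
\]
Use this for $j$ and $j+1$ in \eqref{diff}.

(ii) By (i), $v(l+p+i)=v(l+i)$ for $1\le i\le q-2$, so $PQ$ begins with
the word $v(l+1)\ldots v(r-2)$ of length $p+q-2$. Likewise
$v(l+q+i)=v(l+i)$ for $1\le i\le p-2$, so $QP$ begins with the same
word.\hfill$\Box$

\medskip
\noindent{\it Remark.} These objects are familiar. The numbers $p$ and $q$
are return times of the kind that appears in the three-gap theorem
\cite{sl}. Words of length $p+q-2$ with coprime periods $p$ and $q$ are
the central words, and (ii) is the usual near-commutation of standard
words; see \cite{dm} and \cite[Chapter 2]{lo}. That Sturmian sequences
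begin with arbitrarily long squares is known from \cite{dkl,adqz}.

\section{Absence of eigenvalues}
{\it Proof of Theorem \ref{main}.} Suppose $u$ is a nonzero solution of
\eqref{eve} with $u(j)\to0$ as $|j|\to\infty$. At most one $x_j$ is zero,
and $u$ cannot vanish at two consecutive sites. So we can fix $n$ with
$u(n)\ne0$ and $x_j\ne0$ for all $j>n$. We normalize $u(n)=1$.

For each $K$ take $p,q,l,r,P,Q$ from Lemma~\ref{two}. By part (i), $v$ has
\begin{align*}
&\text{period $p$ on } J_P=\{l+1-p,\ldots,r-2\},\\
&\text{period $q$ on } J_Q=\{l+1,\ldots,r-2+q\}.
\end{align*}
The sites defining $P$ lie in $J_P$, since $q\ge2$, and those defining $Q$
lie in $J_Q$. We now let $K\to\infty$, so that $p,q\to\infty$ while $n$
stays fixed.

\medskip\noindent
{\it One trace is large.} Since $l\le n<l+p$, we have
$\{n+1,\ldots,n+2q-1\}\subset J_Q$. Lemma~\ref{gordon} at the site $n+q$
gives
\[
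t_Q\,u(n+q)=1+u(n+2q).
\]
Hence $|t_Q|\to\infty$.

\medskip\noindent
{\it The other trace is small.} If $n\ge l+q$, then
$\{n-q+1,\ldots,n+q-1\}\subset J_Q$. If $n<l+q$, then
$\{n-p+1,\ldots,n+p-1\}\subset J_P$. Lemma~\ref{gordon} at the site $n$
therefore gives
\[
t_Q=u(n+q)+u(n-q)\qquad\text{or}\qquad t_P=u(n+p)+u(n-p).
\]
Both right-hand sides tend to zero. As $|t_Q|\to\infty$, the second
equation must hold for all large $K$, and so $t_P\to0$.

\medskip\noindent
It follows that $(4-t_P^2)(4-t_Q^2)\to-\infty$. But this product is at
least $-4\lambda^2$ by Lemma~\ref{two}(ii) and Lemma~\ref{fricke}, a
contradiction.\hfill$\Box$

\medskip
\noindent{\it Remark.} As in \cite{dl1,dkl}, the result extends to the
whole hull, that is, to every pointwise limit $\omega$ of sequences
$v_{\alpha,\theta_i}$. Along a subsequence, the $\theta_i$ converge on the
circle to some $\theta$, either weakly from the right or strictly from the
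left. In the first case $\omega=v_{\alpha,\theta}$. In the second case
$\omega(j)=1$ exactly when $j\alpha+\theta\in(1-\alpha,1]+\ZZ$, so
$\omega(j)=v_{\alpha,\theta'}(-j-1)$ with $\theta'=-\theta\bmod1$. The
reflection $j\mapsto-j-1$ then reduces the claim to Theorem~\ref{main}.

\end{document}
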